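\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\LOCAL}{$\mathsf{LOCAL}$}
\newcommand{\DTV}[2]{d_{\mathrm{TV}}({#1},{#2})}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}

\title{On Exact Distributed Sampling by Pinning and Releasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng and Yin proved that, in the \LOCAL{} model, exact sampling from a distribution defined by local constraints reduces to estimating its marginals. Their proof boosts additive error to multiplicative error, draws an approximate sample, and corrects it along a path of feasible configurations.

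We give a short, self-contained proof that uses none of these three steps. The sampler makes two passes over the nodes:
\begin{itemize}
\item The first pins each node to the value that appears most likely given the earlier pins.
\item The second releases the pins in the opposite order, each by one step of the Bayes filter of Feng, Guo and Yin.
\end{itemize}
Because of the reversal, every probability by which the sampler divides is large, so additive estimates suffice. The round complexity is that of Feng and Yin, and the tolerated inference error improves from $1/(5qn^4)$ to $1/(qn^2)$, for $n$ nodes and an alphabet of size $q$.
\end{abstract}

\section{Introduction}
A system of local constraints on a network describes a probability distribution $\mu$ over labelings of the nodes. The standard example is the uniform distribution over proper colorings. There are two natural things that the nodes may try to do with $\mu$ while communicating only over short distances.
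\begin{itemize}
\item Inference: every node estimates the law of its own label, given that some labels have been fixed in advance.
\item Sampling: the nodes jointly produce one random labeling with law $\mu$, under the same kind of conditioning.
\end{itemize}
For sequential computation, Jerrum, Valiant and Vazirani~\cite{JVV86} showed that approximate counting yields exact sampling for self-reducible problems. The central theorem of Feng and Yin~\cite[Theorem 4.2]{FY18}, the \emph{distributed JVV sampler}, is a local analogue: sufficiently accurate inference in $t$ rounds yields exact sampling in $O(t\log^2 n)$ rounds, with rare failures that are detected locally.

Fu, Jiang and Yin~\cite{FJY26} later took this sampler as a black box and removed its failures at polylogarithmic cost. Faster exact distributed samplers are known for special classes~\cite{PS23,DSV}, and single labels can be sampled exactly by sequential local algorithms under further hypotheses~\cite{AJ22,LWYZ26}. For the general reduction, however, we know of no proof other than the original one. That proof raises two questions.

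\vspace{6pt}
\noindent\textbf{Question 1:} \emph{Must an exact sample be obtained from an approximate one?}

The sampler of~\cite{FY18} has three passes. It builds a feasible configuration, draws an approximate sample, and joins the two by a path of feasible configurations, along which the rejection probability is split into local factors. One has to prove that the path exists and that the factors are local and close to $1$.

Sequential perfect sampling suggests another route. The randomness recycler of Fill and Huber~\cite{FH00} starts with all variables frozen and frees them one at a time, keeping the free part exactly distributed. Feng, Guo and Yin~\cite{FGY22} free a variable by a rejection step, the \emph{Bayes filter}, followed by resampling a ball around it; see also~\cite{AGPP}. Their algorithm starts from an arbitrary feasible configuration and picks the variable to free at random. It is stated for permissive systems, in which every boundary condition can be completed. The theorem of Feng and Yin makes no such assumption.

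\vspace{6pt}
\noindent\textbf{Question 2:} \emph{Does rejection need multiplicative accuracy?}

Both methods divide by marginal probabilities that may be tiny, and an additive estimate gives no control over such a quotient. Feng and Yin therefore first prove a boosting lemma~\cite[Lemma 4.1]{FY18}, which converts additive error into multiplicative error. The analysis in~\cite{FGY22} likewise goes through a ratio form of spatial mixing. So substituting the Bayes filter into the proof of~\cite{FY18} does not by itself remove the boosting lemma.

\subsection{Our results}
We answer both questions in the negative.

\paragraph{Main result:}
For every class of local Gibbs distributions, inference with total variation error $1/(qn^2)$ in $t$ rounds yields exact sampling in $O(t\log^2n)$ rounds (Theorem~\ref{thm:main}). Degrees and hard constraints are arbitrary. This contains~\cite[Theorem 4.2]{FY18}, which requires error $1/(5qn^4)$.

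\paragraph{Idea of the proof:}
We choose the frozen configuration and the order of release together. Pin the nodes one by one, each to its most likely value according to the inference algorithm, and then \emph{release the pins last in, first out}. When a value is released, the pins still in place are exactly those under which it was chosen. Its estimated probability is therefore already known, and is at least $1/q$. At that scale an additive error is as good as a multiplicative one. The stored estimate also normalizes the filter, in place of the minimum over boundary conditions used in~\cite{FGY22}, so permissiveness is not needed.

The analysis consists of one indistinguishability observation (Claim~\ref{claim:estimate}) and one cancellation (Claim~\ref{claim:exact}). These replace Lemma~4.1, Claims~4.5--4.7 and Lemma~4.8 of~\cite{FY18}.

\paragraph{Borrowed ingredients:}
The release step and the cancellation behind it are from~\cite{FGY22}. Following the most likely value is a device from~\cite{JVV86}, and it also appears inside the boosting lemma of~\cite{FY18}. Our contribution is to combine the two in opposite orders. To run the passes in parallel we use, as Feng and Yin do, a network decomposition~\cite{LS93} in the manner of Ghaffari, Kuhn and Maus~\cite{GKM17}. Everything we use is proved below.

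\subsection{Organization of the paper}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:schedule} gives the standard parallelization. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:ssm}, on which that proof does not depend, recovers the other main equivalences of~\cite{FY18}.

\section{Models and Definitions}\label{sec:model}
We work in the setting of~\cite{FY18}.

\paragraph{Graphs and Pinnings:}
The network is a graph $G=(V,E)$ with $n\ge2$ nodes, and $B_r(v)$ is the set of nodes within distance $r$ of $v$. Let $\mu$ be a distribution on the set $\Sigma^V$ of \emph{configurations}, where $q=|\Sigma|\le\poly(n)$. A \emph{pinning} is an assignment $\tau\in\Sigma^\Lambda$ to some $\Lambda\subseteq V$. We write $\mu(\tau)$ for the probability that a sample from $\mu$ extends $\tau$, and call $\tau$ \emph{feasible} if $\mu(\tau)>0$. In that case $\mu^\tau$ is $\mu$ conditioned on extending $\tau$, and $\mu_v^\tau$ is its marginal at $v$.

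\paragraph{The \LOCAL{} Model:}
A problem is a class of distributions $\mu=\mu_{(G,x)}$ indexed by graphs with node inputs $x=(x_v)_{v\in V}$. An \emph{instance} is a triple $(G,x,\tau)$ in which $\tau$ is \emph{any} feasible pinning. Node $v$ is given $x_v$ and, if it is pinned, $\tau_v$. It knows a unique ID, a common bound $N$ with $n\le N\le\poly(n)$, and the global parameters $t,\delta,\ell$ below.

In an algorithm with $t\ge1$ rounds, the output of $v$ is a function of the topology, inputs and random bits in $B_t(v)$. Computation and private randomness are unlimited, so a node can draw exactly from any distribution that it has computed.

\paragraph{Distributed Sampling and Inference:}
Besides its answer, each node outputs a failure bit $F_v$, and we require $\sum_v\mathbb{E}[F_v]=O(1/n)$. A run is \emph{successful} if no node fails, which must have positive probability.
\begin{description}
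\item[Sampling with error $\delta$:] Node $v$ outputs $Y_v\in\Sigma$. Conditioned on success, the law of $Y$ is within total variation distance $\delta$ of $\mu^\tau$. \emph{Exact sampling} is the case $\delta=0$.
\item[Inference with error $\delta$:] Unless it fails, node $v$ outputs a distribution $\hat\mu_v^\tau$ on $\Sigma$ with $\DTV{\hat\mu_v^\tau}{\mu_v^\tau}\le\delta$.
\end{description}
As in~\cite{FY18}, we may take inference algorithms to be deterministic and free of failures. Indeed, $v$ can compute the expectation of its answer conditioned on $F_v=0$, and by convexity this has error at most $\delta$.

\paragraph{Distributions Defined by Local Constraints:}
The main theorem concerns the following distributions.

\begin{definition}[local Gibbs distributions]
A class consists of \emph{local Gibbs distributions} if each member has the form
\[
\mu(y)\propto\prod_{(f,S)\in\mathcal{F}}f(y_S),\qquad f:\Sigma^S\to\mathbb{R}_{\ge0},
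\]
where any two nodes of a scope $S$ are within distance $\ell=O(1)$ in $G$, and $x_v$ lists the constraints $(f,S)$ with $v\in S$.
\end{definition}

If $\sigma$ is a feasible pinning of $V\setminus D$, the constraints that avoid $D$ are constant on the extensions $y$ of $\sigma$. On these extensions, therefore,
\begin{equation}\label{eq:block}
\mu^\sigma(y)\propto\prod_{(f,S)\in\mathcal{F}:\ S\cap D\ne\emptyset}f(y_S).
\end{equation}
So if $D\subseteq B_t(v)$, the law of the values on $D$ under $\mu^\sigma$ can be computed from the data in $B_{t+\ell}(v)$.

\section{From Sequential Passes to Parallel Rounds}\label{sec:schedule}
An \emph{$r$-local pass} visits the nodes in a given order. Its step at $v$ may use fresh random bits, and may read and rewrite the data held in $B_r(v)$ and nothing else. The next lemma is standard. We include its proof because we need to traverse one ordering in both directions.

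\begin{lemma}[after~\cite{LS93,GKM17}]\label{lem:schedule}
For every $r\ge1$ there is an $O(r\log n)$-round randomized procedure in which some node fails with probability $O(1/n^2)$, and which otherwise defines an ordering $\pi$ of $V$ with the following property. Any $r$-local pass along $\pi$, or along the reverse of $\pi$, can be executed in $O(r\log^2n)$ rounds.
\end{lemma}

\begin{proof}
Let $K=\lceil4\log_2N\rceil$ and use the metric $d(u,v)=\lceil\dist_G(u,v)/(2r)\rceil$. Every node $u$ draws independent integer radii $\rho_1(u),\dots,\rho_K(u)$ with $\Pr[\rho_k(u)\ge j]=2^{-j}$ for $j\ge0$. The \emph{$k$-center} of $v$ is the node $u$ of largest ID such that $d(u,v)\le\rho_k(u)$; it exists because $u=v$ qualifies. The \emph{color} of $v$ is the least $k$ for which its $k$-center satisfies this inequality strictly. A \emph{cluster} consists of all nodes with a given color $k$ and a given $k$-center.

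A node fails if it draws a radius above $K$ or finds that it has no color. If no radius exceeds $K$, then $2rK$ rounds suffice to find all colors and centers. Conditioned on $u$ being the $k$-center of $v$, the inequality is strict with probability $1/2$, since the radii are independent and memoryless. So some node fails with probability at most $nK2^{-K}+n2^{-K}=O(1/n^2)$.

Suppose that $v,v'$ have color $k$ and $k$-centers $u,u'$, and that $d(v,v')\le1$. Then $d(u,v')\le d(u,v)+1\le\rho_k(u)$, so the ID of $u$ is at most that of $u'$. By symmetry $u=u'$. Hence distinct clusters of one color are more than $2r$ apart in $G$, and their steps touch disjoint data.

Let $\pi$ sort the nodes by color, then by the ID of the center, then by their own ID. To execute a pass, treat the colors in turn. The centers of the current color simultaneously collect the data within distance $r$ of their clusters, perform the steps of their clusters in order, and send back the results. This takes $O(rK)$ rounds per color. For the reverse of $\pi$, reverse both the order of the colors and the order within each cluster.
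\end{proof}

If the procedure fails somewhere, the nodes still stop after the prescribed number of rounds, with arbitrary answers.

\section{Reversing the Self-Reduction}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that a class of local Gibbs distributions has a $t$-round inference algorithm with error $\delta\le1/(qn^2)$, where $t=t(n)$. Then it has an exact sampling algorithm with $O(t\log^2n)$ rounds.
\end{theorem}

\subsection{The pin-and-release algorithm}
Fix an instance $(G,x,\tau)$ and any ordering $v_1,\dots,v_m$ of the nodes not pinned by $\tau$.

\paragraph{First pass (pin):}
Let $\tau_0=\tau$. For $i=1,\dots,m$:
\begin{itemize}
\item Run the inference algorithm at $v_i$ under the pinning $\tau_{i-1}$. Let $a_i$ be a value of largest estimated probability, with ties broken by a fixed rule. Let $p_i\ge1/q$ be that estimate.
\item Record the set $D_i=B_t(v_i)\cap\{v_i,\dots,v_m\}$ of nodes in the ball that are still unpinned. Then extend $\tau_{i-1}$ to $\tau_i$ by pinning $v_i$ to $a_i$.
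\end{itemize}

\paragraph{Second pass (release):}
Let $X_m=\tau_m\in\Sigma^V$. For $i=m,\dots,1$, with $\sigma$ the restriction of $X_i$ to $V\setminus D_i$:
\begin{itemize}
\item Node $v_i$ \emph{accepts} with probability $(p_i-\delta)/\mu_{v_i}^{\sigma}(a_i)$, and otherwise fails.
\item In either case, draw $X_{i-1}\sim\mu^\sigma$ with fresh randomness. This changes values only on $D_i$.
\end{itemize}
The output is $Y=X_0$.

\medskip
The first pass is deterministic once the ordering is fixed. The algorithm is analyzed by two claims.

\begin{claim}\label{claim:estimate}
Every step is well defined, each $X_i$ is feasible and extends $\tau_i$, and each node fails with probability at most $2q\delta$.
\end{claim}

\begin{claim}\label{claim:exact}
Let $A_i$ be the event that $v_{i+1},\dots,v_m$ all accept. For each $0\le i\le m$ there is a number $c_i>0$ such that
\[
\Pr[X_i=y\text{ and }A_i]=c_i\,\mu(y)\qquad\text{for every feasible $y\in\Sigma^V$ extending $\tau_i$.}
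\]
\end{claim}

\subsection{Proofs of the two claims}

\begin{proof}[Proof of Claim~\ref{claim:estimate}]
If $\tau_{i-1}$ is feasible, then $\mu_{v_i}^{\tau_{i-1}}(a_i)\ge p_i-\delta>0$, so $\tau_i$ is feasible. Hence all the $\tau_i$ are feasible, including $X_m=\tau_m$.

Now let $X_i$ be feasible and extend $\tau_i$. Its restriction $\sigma$ is feasible, and it extends $\tau_{i-1}$ because $\tau_{i-1}$ pins no node of $D_i$. So $X_{i-1}\sim\mu^\sigma$ is feasible and extends $\tau_{i-1}$.

Inside $B_t(v_i)$, the pinnings $\sigma$ and $\tau_{i-1}$ pin the same nodes to the same values. Thus the inference algorithm gives the same answer at $v_i$ on the two instances $(G,x,\sigma)$ and $(G,x,\tau_{i-1})$. Its guarantee on the former gives
\[
p_i-\delta\ \le\ \mu_{v_i}^\sigma(a_i)\ \le\ p_i+\delta .
\]
The acceptance probability is therefore at most $1$ and at least $\frac{p_i-\delta}{p_i+\delta}\ge1-2q\delta$.
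\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:exact}]
We use downward induction, starting from $c_m=1/\mu(\tau_m)$. Assume the claim for some $i\ge1$. Let $y$ be a feasible configuration extending $\tau_{i-1}$, and let $\sigma$ be its restriction to $V\setminus D_i$.

Step $i$ can produce $y$ only if $X_i$ extends $\sigma$. The configurations that extend both $\sigma$ and $\tau_i$ are exactly the extensions of $\sigma$ with value $a_i$ at $v_i$, and their total $\mu$-mass is $\mu(\sigma)\,\mu_{v_i}^\sigma(a_i)$. Hence
\[
\Pr[X_{i-1}=y\text{ and }A_{i-1}]
=\underbrace{c_i\,\mu(\sigma)\,\mu_{v_i}^\sigma(a_i)}_{X_i\text{ extends }\sigma\text{, and }A_i}
\cdot\underbrace{\frac{p_i-\delta}{\mu_{v_i}^\sigma(a_i)}}_{v_i\text{ accepts}}
\cdot\underbrace{\mu^\sigma(y)}_{y\text{ is drawn}}
=c_i\,(p_i-\delta)\,\mu(y).
\]
So we may take $c_{i-1}=c_i(p_i-\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
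Each node stores its own current value, and $v_i$ also stores $a_i$, $p_i$ and $D_i$. The first pass is $t$-local, and by~\eqref{eq:block} the second is $(t+\ell)$-local. Apply Lemma~\ref{lem:schedule} with $r=t+\ell$. Run the first pass along $\pi$ and the second along its reverse, skipping the nodes pinned by $\tau$. This takes $O(t\log^2n)$ rounds. A node sets $F_v=1$ if it fails in the lemma or in the second pass.

A failure in the lemma has probability $O(1/n^2)$ and affects at most $n$ nodes. So by Claim~\ref{claim:estimate},
\[
\sum_{v\in V}\mathbb{E}[F_v]\le n\cdot O(1/n^2)+2qn\delta=O(1/n).
\]
Finally, fix any outcome of the procedure of the lemma in which no node fails. Success is then the event $A_0$, and Claim~\ref{claim:exact} with $i=0$ shows that $Y$ conditioned on $A_0$ has law $\mu^\tau$. This law is the same for every such outcome, so it is the law of $Y$ conditioned on success. \qed

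\section{Approximate Sampling and Strong Spatial Mixing}\label{sec:ssm}
The other main results of~\cite{FY18} relate inference to approximate sampling and to decay of correlation. Their proofs were already short. We recall them for completeness and claim no novelty here.

\begin{proposition}[{\cite[Theorems 3.2 and 3.4]{FY18}}]
For any class of distributions:
\begin{enumerate}
\item Inference with error $\delta/n$ in $t$ rounds yields sampling with error $\delta$ in $O(t\log^2n)$ rounds.
\item Sampling with error $\delta$ and failure probability $\epsilon$ in $t$ rounds yields inference with error $\delta+\epsilon$ in $t$ rounds.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first part, use Lemma~\ref{lem:schedule} to run the first pass alone, drawing $a_i$ at random from the estimated marginal. (Under an infeasible pinning the estimate may be arbitrary.) With the true marginals this process would output a sample from $\mu^\tau$. As long as the two processes agree, the pinning is feasible, and their next steps can be coupled to differ with probability at most $\delta/n$. A union bound gives error $\delta$.

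For the second part, $v$ computes and outputs the unconditioned law of $Y_v$. Conditioning on success moves this law by at most $\epsilon$.
\end{proof}

\begin{definition}[strong spatial mixing, local admissibility]
A class has \emph{strong spatial mixing} with rate $\delta_n(\cdot)$ if $\DTV{\mu_v^\sigma}{\mu_v^{\sigma'}}\le\delta_n(s)$ whenever $\sigma,\sigma'$ are feasible pinnings of the same set that differ only at distance at least $s$ from $v$. A Gibbs distribution is \emph{locally admissible} if a pinning is feasible whenever all constraints with fully pinned scope are positive on it.
\end{definition}

\begin{proposition}[{\cite[Theorem 5.1]{FY18}}]\label{prop:ssm}
For any class, inference with error $\delta$ in $t$ rounds implies strong spatial mixing with $\delta_n(t+1)\le2\delta$. For locally admissible local Gibbs distributions, strong spatial mixing with $\delta_n(t)\le\delta$ yields inference with error $\delta$ in $t+2\ell$ rounds.
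\end{proposition}

\begin{proof}
Two feasible pinnings that coincide on $B_t(v)$ receive the same estimate at $v$, so their marginals at $v$ are within $2\delta$ of each other.

For the second statement, let $\Gamma$ be the set of nodes of $B_{t+\ell}(v)\setminus B_t(v)$ not pinned by $\tau$. Node $v$ extends $\tau$ over $\Gamma$ to a pinning $\sigma$ on which all fully pinned constraints are positive. Such an extension exists because $\tau$ is feasible. Only constraints meeting $\Gamma$ have to be checked, and these lie in $B_{t+2\ell}(v)$. By admissibility, $\sigma$ is feasible.

Under $\sigma$, no constraint involves unpinned nodes both inside and outside $B_t(v)$, so $v$ can compute and output $\mu_v^\sigma$. The true marginal $\mu_v^\tau$ is an average of $\mu_v^{\sigma'}$ over the feasible extensions $\sigma'$ of $\tau$ over $\Gamma$, and each of these marginals is within $\delta$ of $\mu_v^\sigma$.
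\end{proof}

\begin{corollary}[{\cite[Corollary 5.3]{FY18}}]
If a class of locally admissible local Gibbs distributions has strong spatial mixing with rate $\delta_n(s)=\poly(n)\,\alpha^s$, where $0<\alpha<1$, then it has an exact sampler with $O(\frac{1}{1-\alpha}\log^3n)$ rounds.
\end{corollary}

\begin{proof}
Since $q,N\le\poly(n)$, some $t=O(\frac{1}{1-\alpha}\log n)$ gives $\delta_n(t)\le1/(qN^2)$. Apply Proposition~\ref{prop:ssm} and then Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}
Exact distributed sampling can be obtained by following the greedy branch of the self-reduction down to a single configuration and then retracing it. Along that branch each node needs only one probability, and this probability is large. That is why neither boosting nor an approximate sample is needed.

We leave two questions. The factor $q$ in the accuracy requirement enters only through the bound $p_i\ge1/q$; can it be removed? The factor $\log^2n$ in the round complexity comes only from the scheduling; is such an overhead necessary for a reduction of this generality?

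\end{document}
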